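\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Vector-valued Fourier series in $L\log L$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X$ be a UMD Banach space. We prove that the Fourier series of every $f:\T\to\X$ with
$$\int_\T\|f(x)\|\log\big(2+\|f(x)\|\big)\,dx<\infty$$
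converges to $f$ almost everywhere, and that the maximal partial sum operator maps $L\log L(\T;\X)$ into weak $L^1$. The proof rests on a transference inequality, which bounds the $\X$-valued problem by the scalar one up to an error of lower order.
\end{abstract}

\maketitle

\section*{Introduction}

By the theorems of Carleson \cite{C} and Hunt \cite{Hu}, the Fourier series of a scalar function in $L^p(\T)$, $p>1$, converges almost everywhere. Two questions have grown out of this result.

The first is how close to $L^1$ one can go. Antonov \cite{An} reached $L\log L\log\log\log L$, and a recent preprint of OpenAI \cite{O} reaches $L\log L$. In the other direction Gabdullin \cite{G}, sharpening Konyagin \cite{Ko}, finds everywhere divergent series in each class $\varphi(L)$ with $\varphi(u)=o(u\sqrt{\log u})$.

The second question is whether the scalars may be replaced by any UMD space $\X$. It was raised by Rubio de Francia \cite{RdF}, who settled it for lattices. For general $\X$, Parcet, Soria and Xu \cite{PSX} showed that the partial sums of $f\in L(\log L)^{1+\delta}(\T;\X)$, $\delta>0$, are $o(\log\log n)$ almost everywhere. Hyt\"onen and Lacey \cite{HL} proved convergence in $L^p(\T;\X)$, $p>1$, when $\X$ is an interpolation space between a UMD space and a Hilbert space. Di Plinio \cite{DP} has just removed this restriction; for Walsh series see \cite{CJOW}. His level set estimates are of the kind to which Antonov's method applies, but that method does not reach $L\log L$, and the argument of \cite{O} is written for scalar functions. Here we prove the $L\log L$ theorem in every UMD space. Let $\T=\R/\Z$ and
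$$S_nf(x)=\sum_{|k|\le n}\widehat f(k)e^{2\pi ikx},\qquad S^*f(x)=\sup_{n\ge0}\|S_nf(x)\|.$$

\begin{TheoA}
Let $\X$ be a UMD space and $f\in L\log L(\T;\X)$. Then $S_nf(x)\to f(x)$ in $\X$ for almost every $x$. Moreover,
$$\sup_{\alpha>0}\ \alpha\,\big|\{S^*f>\alpha\}\big|\le C_\X\|f\|_{L\log L(\T;\X)}.$$
\end{TheoA}

Thus in the theorem of \cite{PSX} one may take $\delta=0$ and replace the growth bound by convergence. We do not enlarge the scalar class, and the optimal class remains unknown. What we prove is that near $L\log L$ a UMD space is no worse than $\C$. To state this, let $M_\T$ be the uncentered maximal operator over arcs, and put
$$\cc(d)=\sup\Big\{\int_{\{M_\T\rho\le(\log d)^4\}}S^*\rho\ \Big|\ 0\le\rho\le e^d,\ \int_\T\rho=1\Big\},$$
where $\rho$ is scalar. The main estimate of \cite{O}, stated there in Section 1.1, is
\begin{equation}\label{scalar}
\cc(d)\le Cd\quad\text{for all large }d.\tag{$*$}
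\end{equation}

\begin{TheoB}
For every UMD space $\X$ there are $\gamma,C,d_0>0$ with the following property. If $d\ge d_0$ and $f:\T\to\X$ satisfies $\|f\|_1\le1$ and $\|f\|_\infty\le e^d$, then there is a set $\Sigma\subset\T$ such that
$$|\Sigma|\le\frac{C}{(\log d)^2}\qquad\text{and}\qquad\int_{\T\setminus\Sigma}S^*f\le C\Big(\cc(2d)+\frac{d}{(\log d)^\gamma}\Big).$$
\end{TheoB}

Two recent preprints are used as black boxes. Theorem B uses the results of \cite{DP} quoted in Theorem \ref{DiPlinio} below, and is independent of \cite{O}. Theorem A follows from Theorem B and \eqref{scalar}.

The idea is that the direction of $f$ in $\X$ carries little relevant information. We cut the adjoint of the Carleson operator into about $(\log d)^{1/3}$ blocks of scales. Uniform smoothness allows us to test each block against a vector computed from the earlier blocks, and fewer than $d$ labels suffice to record these vectors. A scalar function can then be made to carry the labels in its fine structure, at the price of squaring its height.

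This last device comes from constructions of divergent series, see \cite{Kor,G}, and the comparison of binary strings in Section \ref{S5} is a random relative of one in \cite{G}. Here both serve to prove an upper bound. Lemma \ref{predict} is the mirror descent bound of online learning \cite{SST}, and Lemma \ref{sample} is Maurey's empirical method \cite{P2}. Section \ref{S3} follows Carleson's scheme as in \cite{PSX}, with the nested trees of \cite{DP}. The final summation over layers is that of \cite{O}.

Section \ref{S1} collects what we need about UMD spaces, and Section \ref{S2} contains the scalar inequality with labels. In Section \ref{S3} we discard the scales with small Fourier coefficients, and in Section \ref{S4} we group the others into blocks. Theorems B and A are proved in Sections \ref{S5} and \ref{S6}.

\section{Estimates in UMD spaces}\label{S1}

Throughout, $\X$ is a complex UMD space, and implicit constants depend only on $\X$. We write $M$ for the uncentered maximal operator on $\R$, $c_I$ for the center of an interval $I$, and $3I$ for its concentric triple. Dyadic intervals are half open, and $I_k(x)$ is the one of length $2^{-k}$ containing $x$. We put $e_\xi(y)=e^{-i\xi y}$.

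For $\varphi:\R\to\X$ and a family $\mathcal Q$ of disjoint intervals, let
$$H^*\varphi(x)=\sup_{0<\varepsilon<\varepsilon'}\Big\|\int_{\varepsilon<|x-y|<\varepsilon'}\frac{\varphi(y)}{x-y}\,dy\Big\|,\qquad \Delta_{\mathcal Q}(x)=\sum_{Q\in\mathcal Q}\frac{|Q|^2}{|Q|^2+(x-c_Q)^2}.$$
Both functions are exponentially integrable, see \cite[Section 1]{PSX} and \cite[Lemma 5]{C}. Precisely, there is $c_0>0$ such that
\begin{equation}\label{exp}
\int_Ie^{c_0H^*\varphi}\le e|I|\qquad\text{and}\qquad\int_Ie^{c_0\Delta_{\mathcal Q}}\le e|I|
\end{equation}
whenever $\|\varphi\|\le\1_{3I}$ and the members of $\mathcal Q$ lie in $3I$.

A \emph{tile} is a pair $(I,\xi)$ with $I$ dyadic and $\xi\in\R$. For a symbol $m$, let $m(D)$ be the multiplier which sends $e^{i\eta\,\cdot}$ to $m(\eta)e^{i\eta\,\cdot}$. We call the tile \emph{$\delta$-heavy} for $f$ if $\|m(D)f(z)\|\ge\delta$ for some $z\in3I$ and some smooth $m$, supported in $\{|\eta-\xi|<1/(2|I|)\}$, with $|m^{(j)}|\le|I|^j$ for $0\le j\le130$. A family of tiles is \emph{strongly disjoint} if any two distinct members with $|I'|\le|I|$ and $|\xi-\xi'|\le10/|I'|$ satisfy $I'\cap3I=\emptyset$.

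\begin{theorem}[Di Plinio]\label{DiPlinio}\leavevmode
\begin{itemize}
\item[i)] If $f\in L^2(\T;\X)$, then $\|S^*f\|_2\lesssim\|f\|_2$ and $S_nf\to f$ almost everywhere.
\item[ii)] There is $q<\infty$ such that $\sum|I|\lesssim\delta^{-q}$ for every finite strongly disjoint family of tiles which are $\delta$-heavy for a function with $\|f\|\le\1_{[0,1]}$.
\end{itemize}
\end{theorem}

These are Corollary A.1 and Theorem B of \cite{DP}. A $\delta$-heavy tile in our sense is $c\delta$-heavy in the sense of \cite[Definition 2.5]{DP}.

UMD spaces are superreflexive. By Pisier's theorem \cite{P1}, see also \cite[Lemma 5.2]{DP}, we may renorm $\X$ so that for some $1<p\le2$
$$\tfrac12\big(\|a+b\|^p+\|a-b\|^p\big)\le\|a\|^p+C\|b\|^p\qquad(a,b\in\X^*).$$
Renorming does not affect our theorems. Let $J(a)$ be a vector in the unit ball of $\X$ with $\langle J(a),a\rangle=\|a\|$. Convexity gives $\|a-b\|^p\ge\|a\|^p-p\|a\|^{p-1}\re\langle J(a),b\rangle$, so that
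\begin{equation}\label{smooth}
\|a+b\|^p\le\|a\|^p+p\|a\|^{p-1}\re\langle J(a),b\rangle+2C\|b\|^p.
\end{equation}
As usual, $p'=p/(p-1)$.

\begin{lemma}\label{predict}
Given $r\in\mathbb N$ and $A>0$, there is a map $v$ from $\X^*$ to the unit ball of $\X$ such that, for all $z_0,\dots,z_{r-1}\in\X^*$ of norm at most $A$,
$$\Big\|\sum_{l<r}z_l\Big\|\le\re\sum_{l<r}\big\langle v(z_0+\dots+z_{l-1}),z_l\big\rangle+O(Ar^{1/p}).$$
\end{lemma}

\begin{proof}
Put $\Psi(a)=(\|a\|^p+rA^p)^{1/p}$ and $v(a)=(\|a\|/\Psi(a))^{p-1}J(a)$. For $\|b\|\le A$, the concavity of $u^{1/p}$ and \eqref{smooth} give
$$\Psi(a+b)-\Psi(a)\le\frac{\|a+b\|^p-\|a\|^p}{p\,\Psi(a)^{p-1}}\le\re\langle v(a),b\rangle+O(Ar^{-1/p'}).$$
Add $r$ such inequalities, starting from $\Psi(0)=Ar^{1/p}$.
\end{proof}

\begin{lemma}\label{sample}
Let $\Omega$ be a probability space and $P$ an interval. Let $\theta:\Omega\to\X^*$ and $\chi:\Omega\times P\to\C$ be measurable and bounded by $1$, and put $h(y)=\E[\chi(\cdot,y)\theta]$. Given $r\in\mathbb N$ and $0\le\rho\in L^1(P)$, there is a measurable $z:P\to\X^*$ with at most $(3r)^{2r}$ values such that
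$$\|z\|\le1\qquad\text{and}\qquad\int_P\rho\,\|h-z\|\lesssim r^{-1/p'}\int_P\rho.$$
\end{lemma}

\begin{proof}
Take independent samples $\omega_1,\dots,\omega_r\in\Omega$, and let $\tilde z(y)=\frac1r\sum_j\chi(\omega_j,y)\theta(\omega_j)$. Apply \eqref{smooth} to the centered summands, one at a time. The linear terms have mean zero, so $\E\|\tilde z(y)-h(y)\|^p\lesssim r^{1-p}$. By Fubini's theorem, some choice of the samples gives the stated integral bound for $\tilde z$. To obtain $z$, round the real and imaginary parts of each $\chi(\omega_j,y)$ towards zero to multiples of $1/r$.
\end{proof}

\section{A scalar inequality with labels}\label{S2}

We start the proof of Theorem B with some reductions. Let $d$ be large and put
$$\lambda=(\log d)^2,\qquad\gamma=\frac1{4p'},\qquad\Gamma=\cc(2d)+\frac d{(\log d)^\gamma}.$$
It suffices to prove
\begin{equation}\label{goal}
\int_\T\min\{S^*f,\lambda\Gamma\}\lesssim\Gamma,
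\end{equation}
since we may then take $\Sigma=\{S^*f>\lambda\Gamma\}$. The left side of \eqref{goal} is subadditive in $f$, invariant under translations, and lower semicontinuous in $L^1$. Passing to dyadic averages, we may assume that $f$ is a step function. The part of $f$ where $\|f\|\le3\lambda$ contributes $O(\lambda)$ by Theorem \ref{DiPlinio} i), and we cut the rest into four arcs.

Hence, until the end of Section \ref{S5}, $f$ is a step function on $\R$ supported in $[\frac38,\frac58]$, and $\rho=\|f\|$ satisfies
$$\int\rho\le1,\qquad 3\lambda\le\rho\le e^d\ \text{ wherever }\rho\ne0.$$
The set $G_0=\{x\in[0,1)\mid M\rho(x)\le\lambda\}$ is then at a positive distance from $\supp f$. For $x\in G_0$ define
$$T_\xi f(x)=\int\frac{f(y)e_\xi(y)}{x-y}\,dy.$$
The Dirichlet kernel differs from $\sin(2\pi nu)/(\pi u)$ by $O(1)$ on $|u|\le\frac58$. Therefore
\begin{equation}\label{dirichlet}
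S_nf(x)=\frac{e^{2\pi inx}T_{2\pi n}f(x)-e^{-2\pi inx}T_{-2\pi n}f(x)}{2\pi i}+O(\|f\|_1),
\end{equation}
and the same holds for any integrable function supported in $\supp f$.

Fix a smooth even $\phi$ with $0\le\phi\le1$, equal to $1$ on $[-\frac58,\frac58]$ and supported in $(-1,1)$. For $k\ge0$ put
$$K_k(u)=\phi(2^ku)/u,\qquad\psi_k=K_k-K_{k+1}.$$
Then $T_\xi f=K_0*(fe_\xi)$ on $G_0$. The next lemma says that $\rho$ may be split into $d/10$ pieces at no cost. It is the only place where $\cc$ enters.

\begin{lemma}\label{labels}
If $\rho=\rho_1+\dots+\rho_B$ with $\rho_\beta\ge0$ and $B\le d/10$, then
$$\int_{G_0}\ \sup_{\xi\in\R,\ k\ge0}\ \sum_{\beta=1}^B\big|K_k*(\rho_\beta e_\xi)(x)\big|\,dx\lesssim\cc(2d)+1.$$
\end{lemma}

\begin{proof}
The function $\phi(2^k\cdot)$ is the Fourier transform of a measure whose total variation is independent of $k$. So it suffices to bound $\sup_\xi\sum_\beta|T_\xi\rho_\beta|$. Moving $\xi$ to the nearest point of $2\pi\Z$ changes this sum by at most $\pi$. By monotone convergence we may take $\xi=2\pi\nu(x)$, where $\nu:G_0\to\Z$ is measurable with finite range. Let $2\pi\theta_\beta(x)$ be the argument of $T_{2\pi\nu(x)}\rho_\beta(x)$, with $0\le\theta_\beta<1$.

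Let $p_\beta$ be the $1$-periodic probability density which is uniform on the interval $100^{-\beta}+[0,100^{-B-1}]$, and put
$$\eta(x)=100^B+\sum_{\beta=1}^B\lfloor100\,\theta_\beta(x)\rfloor\,100^{\beta-1}.$$
For $u$ in that interval, $\eta(x)u$ is within $3/100$ of $\theta_\beta(x)$ modulo $1$. Hence
\begin{equation}\label{align}
w(x):=\sum_\beta\widehat{p_\beta}(\eta(x))\,T_{2\pi\nu(x)}\rho_\beta(x)\quad\text{satisfies}\quad|w(x)|\ge\frac12\sum_\beta|T_{2\pi\nu(x)}\rho_\beta(x)|.
\end{equation}
For a large integer $L$, define
$$\tilde\rho_L(y)=\sum_\beta\rho_\beta(y)p_\beta(Ly),\qquad n_L(x)=\nu(x)+L\eta(x)>0.$$
Recall Fej\'er's lemma: $\int\varphi(y)P(Ly)\,dy\to\int\varphi\int_0^1P$ for integrable $\varphi$ and bounded $1$-periodic $P$. It shows that $T_{2\pi n_L(x)}\tilde\rho_L(x)\to w(x)$ boundedly on $G_0$. It also shows that $\int_I\tilde\rho_L\to\int_I\rho$ for every interval $I$. This convergence is uniform in $I$, since the $\tilde\rho_L$ are uniformly bounded.

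An arc which meets both $G_0$ and $\supp f$ is either a subinterval of $[0,1]$ of length bounded below, or has length at least $\frac38$. So for large $L$ we have $\int\tilde\rho_L\le2$, and $M_\T\tilde\rho_L\le\lambda+1$ on $G_0$. Moreover $\tilde\rho_L\le100^{B+1}e^d\le e^{2d}$. After adding a constant in $[0,1]$, the function $\frac12\tilde\rho_L$ is thus admissible in the definition of $\cc(2d)$, and the domain of integration there contains $G_0$. By \eqref{dirichlet},
$$\limsup_{L\to\infty}\int_{G_0}\big|\im\big(e^{2\pi in_L(x)x}w(x)\big)\big|\,dx\lesssim\cc(2d)+1.$$
For $w\ne0$ we have $2|\im(e^{i\theta}w)|\ge|w|-\re(e^{2i\theta}w^2/|w|)$. Since $\eta$ takes finitely many values, all nonzero, the Riemann--Lebesgue lemma shows that the last limit is at least $\frac12\int_{G_0}|w|$. Now use \eqref{align}.
\end{proof}

\section{Carleson decomposition}\label{S3}

For a tile $(J,\xi)$ put
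$$\size(J,\xi)=\frac1{|J|}\sup\Big\{\Big\|\int_Ife_\xi\Big\|\ \Big|\ I\subset3J\text{ an interval}\Big\}.$$
If $\varphi$ is a smooth scalar function supported in $3J$, integration by parts gives
\begin{equation}\label{parts}
\Big\|\int\varphi fe_\xi\Big\|\le|J|\size(J,\xi)\int|\varphi'|.
\end{equation}

\begin{lemma}\label{cover}
For $0<\delta\le1$ there are a number $1\le L\lesssim e^d/\delta$ and a countable family $\mathcal T$ of tiles $t=(I_t,\xi_t)$, with $I_t\subset[0,1)$ and $\sum_t|I_t|\lesssim(e^d/\delta)^{2q}$, which have the following property. If $J\subset[0,1)$ and $\size(J,\xi)>\delta$, then some $t\in\mathcal T$ satisfies $J\subset I_t$ and $|\xi-\xi_t|\le L/|J|$.
\end{lemma}

\begin{proof}
Dividing $f$ and $\delta$ by $e^d$, we may assume $\|f\|\le\1_{[0,1]}$ and ignore the factors $e^d$. Fix a smooth $\mu$ supported in $(-\frac12,\frac12)$ with $\sum_{\nu\in\Z}\mu(\cdot-\nu/2)=1$, so that $\mu(0)=1$.

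Suppose that $\|\int_Ife_\xi\|>\delta|J|$ with $I\subset3J$. The symbol $m(\eta)=\mu(|J|\eta/L')$ defines an approximate identity of width $|J|/L'$. Hence applying $m(D)$ to $fe_\xi$ changes its integral over $I$ by $O(|J|/L')$. With $L'=C/\delta$ and $C$ large, we obtain $\|m(D)(fe_\xi)(z)\|\ge\delta/6$ for some $z\in3J$. Split $m$ into the $O(L')$ nonzero pieces $m(\eta)\mu(|J|\eta-\nu/2)$. One of them shows that a tile $(J,\xi')$ with $|\xi'-\xi|\le L'/|J|$ is $c\delta^2$-heavy for $f$.

Now go through the lengths $1,\frac12,\frac14,\dots$ in turn. For each length, select $c\delta^2$-heavy tiles with intervals in $[0,1)$ of that length, as long as the family selected so far remains strongly disjoint. By Theorem \ref{DiPlinio} ii), each stage ends, and the total length is $O(\delta^{-2q})$. For every heavy $(J,\xi')$ there is then a selected $(I,\xi'')$ with $|I|\ge|J|$, $J\subset3I$ and $|\xi'-\xi''|\le10/|J|$. Let $\mathcal T$ consist of the tiles $(I',\xi'')$ with $(I,\xi'')$ selected, $|I'|=|I|$ and $I'\subset3I\cap[0,1)$. Take $L=L'+10$.
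\end{proof}

\begin{lemma}\label{tree}
Given a tile $(I,\xi)$ and $\delta>0$, there is $\Theta\ge0$ with $\int_Ie^{c_1\Theta}\le e|I|$, where $c_1>0$ depends only on $\X$, such that
$$\Big\|\sum_{a\le k<b}\psi_k*(fe_\xi)(x)\Big\|\le\delta\,\Theta(x)$$
whenever $x\in I$, $2^{-a}\le|I|$, and $\size(I_k(x),\xi)\le\delta$ for all $k<b$ with $2^{-k}\le|I|$.
\end{lemma}

\begin{proof}
We may assume $\size(I,\xi)\le\delta$. Put $F=fe_\xi\1_{3I}$. Let $\mathcal Q$ be the family of maximal dyadic $Q\subset3I$ with $|Q|\le|I|$ which contain an interval $I'$ such that $\|\int_{I'}F\|>\delta|Q|$. Then $|Q|<|I|$, and maximality gives $\|\int_{I'}F\|\le2\delta|Q|$ for all intervals $I'\subset Q$. Write
$$F=F_0+\sum_{Q\in\mathcal Q}F_Q,\qquad F_Q=\Big(F-\frac1{|Q|}\int_QF\Big)\1_Q.$$
We have $\|F_0\|\le2\delta$ almost everywhere, so $F_0$ contributes at most $H^*F_0(x)+O(\delta)$.

The primitive of $F_Q$ is supported in $Q$ and bounded by $4\delta|Q|$. Therefore $\|\psi_k*F_Q(x)\|\lesssim\delta|Q|^24^k$, and this term vanishes unless $Q$ meets $3I_k(x)$. In that case $|Q|<2^{-k}$. Indeed, if $|Q|=2^{-k'}$ with $k'\le k$, then $Q\subset3I_{k'}(x)$, against the hypothesis on the sizes. Thus only scales with $2^{-k}\gtrsim|Q|+|x-c_Q|$ occur, and the functions $F_Q$ contribute $O(\delta\Delta_{\mathcal Q}(x))$ in all. Take $\Theta=C(1+\delta^{-1}H^*F_0+\Delta_{\mathcal Q})$ and apply \eqref{exp}.
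\end{proof}

For $j\ge0$, apply Lemma \ref{cover} with $\delta_j=2^{-j}/\log d$ to obtain $L_j$ and $\mathcal T_j$. Put $s_j=\lceil\log_2(2L_j)\rceil\lesssim d+j$ and $\mathcal N=\sum_{t\in\mathcal T_0}\1_{I_t}$. Our good set is
$$G=\big\{x\in G_0\ \big|\ M\mathcal N(x)\le\lambda\|\mathcal N\|_1\big\},$$
and $|[0,1)\setminus G|\lesssim1/\lambda$. By \eqref{dirichlet}, the estimate \eqref{goal} will follow from
\begin{equation}\label{linear}
\int_G\|T_{N(x)}f(x)\|\,dx\lesssim\Gamma
\end{equation}
for an arbitrary measurable $N:G\to\R$, which we now fix. For $x\in G$, let $k_j(x)\in[0,\infty]$ be the least integer $k\ge0$ for which
\begin{equation}\label{witness}
I_k(x)\subset I_t\quad\text{and}\quad|N(x)-\xi_t|\le2L_j2^k\qquad\text{for some }t\in\mathcal T_j.
\end{equation}

\begin{lemma}\label{small}
We have
$$\int_G\Big\|\sum_{0\le k<k_0(x)}\psi_k*(fe_{N(x)})(x)\Big\|\,dx\lesssim\frac d{\log d}.$$
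\end{lemma}

\begin{proof}
Fix $x\in G$, and omit it from $N$ and $k_j$. Only finitely many terms are nonzero. Let $b_j=\min(k_0,\dots,k_j)$. If $k<b_j$, then $\size(I_k(x),N)\le\delta_j$ by Lemma \ref{cover}, so the $k$-th term is $O(\delta_j)$ by \eqref{parts}. In particular every nonzero term lies in one of the ranges $b_{j+1}\le k<b_j$.

Consider a nonempty range. Then $b_{j+1}=k_{j+1}$, and we let $t\in\mathcal T_{j+1}$ be a tile realizing \eqref{witness} at that scale. Put $a=k_{j+1}+s_{j+1}$, so that $|N-\xi_t|\le2^a$. The terms with $k<a$ contribute $O(\delta_js_{j+1})$. If $a<b_j$, we claim that
$$\size(I_k(x),\xi_t)\le\delta_j\qquad\text{for all }0\le k<b_j.$$
Otherwise some $t'\in\mathcal T_j$ has $I_k(x)\subset I_{t'}$ and $|\xi_t-\xi_{t'}|\le L_j2^k$. Then $t'$ satisfies \eqref{witness} at the scale $\max(k,a)<b_j\le k_j$, which is impossible.

For $a\le k<b_j$, the claim and \eqref{parts} give
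$$\big\|\psi_k*(fe_N)(x)-e_{N-\xi_t}(x)\,\psi_k*(fe_{\xi_t})(x)\big\|\lesssim2^{a-k}\delta_j.$$
Let $\Theta_t$ be the function of Lemma \ref{tree} for the tile $t$ and $\delta_j$. The whole range therefore contributes at most a constant times
$$\delta_j\Big(s_{j+1}+\sup_{t\in\mathcal T_{j+1}}\1_{I_t}(x)\Theta_t(x)\Big).$$
By Jensen's inequality, the integral of the supremum over $[0,1)$ is at most $c_1^{-1}\log(1+e\sum_{t\in\mathcal T_{j+1}}|I_t|)\lesssim d+j$. Finally, $\sum_j\delta_j(d+j)\lesssim d/\log d$.
\end{proof}

\section{The stopping intervals}\label{S4}

It remains to treat the scales $k\ge k_0(x)$. Partition $E=\{x\in G\mid k_0(x)<\infty\}$ into measurable sets $E_t\subset I_t$, $t\in\mathcal T_0$, so that $t$ realizes \eqref{witness} at the scale $k_0(x)$ for $x\in E_t$. Put
$$k'(x)=k_0(x)+s_0,\qquad\mathcal K(x,y)=K_{k_0(x)}(x-y)\,e_{N(x)}(y).$$
Since $f$ has finitely many values, there is a simple function $g:E\to\X^*$ with $\|g\|\le1$ such that
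\begin{equation}\label{dual}
\int_E\Big\|\int\mathcal K(x,y)f(y)\,dy\Big\|\,dx\le2\int\rho\,\|h\|,\qquad h(y)=\int_E\mathcal K(x,y)g(x)\,dx.
\end{equation}

For $x\in E_t$ we have $|N(x)-\xi_t|\le2^{k'(x)}$. Hence
\begin{equation}\label{split}
\mathcal K(x,y)=K_{k'(x)}(x-y)\,e_{N(x)-\xi_t}(x)\,e_{\xi_t}(y)+\chi(x,y)\,\omega_x(x-y),
\end{equation}
where $|\chi|\lesssim1$ and
$$\omega_x(u)=\frac1{(2^{-k'(x)}+|u|)(1+2^{k_0(x)}|u|)},\qquad\int_\R\omega_x(u)\,du\lesssim s_0+1\lesssim d.$$
Indeed, the part $K_{k_0(x)}-K_{k'(x)}$ of the kernel is $O(\omega_x)$. Freezing $e_{N(x)-\xi_t}$ at $x$ in the other part causes an error of at most $2^{k'(x)}$, supported in $|x-y|\le2^{-k'(x)}$.

Each of the kernels $W=K_k$ and $W=\omega_x$ satisfies $|W(u)|\le1/|u|$ and $|W'(u)|\lesssim1/u^2$. So for an interval $P$, a point $y\in P$ and a point $x\notin P$,
\begin{equation}\label{freeze}
|W(x-y)-W(x-c_P)|\lesssim D_P(x,y):=\frac{|P|}{|x-y|\,(|P|+|x-y|)}.
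\end{equation}
We shall use the estimates
\begin{equation}\label{boundary}
\int_P\int_{\R\setminus P}D_P\,dx\,dy\lesssim|P|,\qquad\int_P\rho(y)\int_{G\setminus P}D_P\,dx\,dy\lesssim\int_P\rho+\lambda|P|.
\end{equation}
The first is a direct computation. In the second, the points $x\notin3P$ contribute $O(\int_P\rho)$. If $x\in G\cap3P$ is at distance $u>0$ from $P$, then $M\rho(x)\le\lambda$ gives $\int_P\rho(y)|x-y|^{-1}dy\lesssim\lambda\log(4|P|/u)$, whose integral in $x$ is $O(\lambda|P|)$.

For dyadic intervals $P\subset R\subset[0,1)$ define
\begin{align*}
V_t(R,P)&=\int_{E_t\cap(R\setminus P)}K_{k'(x)}(x-c_P)\,e_{N(x)-\xi_t}(x)\,g(x)\,dx,\\
U(R,P)&=\sum_{t\in\mathcal T_0}\|V_t(R,P)\|+\int_{E\cap(R\setminus P)}\omega_x(x-c_P)\,dx.
\end{align*}
We have $U(R,R)=0$. As the sets $E_t$ are disjoint, \eqref{freeze} shows that $U(R,\cdot)$ increases by $O(1)$ at most when an interval is replaced by one of its halves.

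Fix a negative power of $2$ smaller than the distance from $G_0$ to $\supp f$, and call the dyadic intervals of that length \emph{leaves}. Let $A_0\le A\le d$, where $A_0$ is a large constant. If $R$ is longer than a leaf, its \emph{children} are the maximal dyadic $P\subsetneq R$ which are leaves, or are longer than leaves and satisfy $U(R,P)>A$. They partition $R$, and every child satisfies
\begin{equation}\label{mass}
U(R,P)\le2A.
\end{equation}
A leaf is its own only child. Let $\mathcal R_0=\{[0,1)\}$, and let $\mathcal R_{l+1}$ consist of the children of the members of $\mathcal R_l$. These are nested partitions of $[0,1)$. Their members other than leaves will be called \emph{stopping intervals}.

\begin{lemma}\label{packing}
There is $C_0\ge1$, depending only on $\X$, with the following property. If $R^*$ is a stopping interval and $\mathcal F$ is the family of stopping intervals contained in it, then
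$$\sum_{R\in\mathcal F}|R|\le C_0\,\frac dA\,|R^*|.$$
\end{lemma}

\begin{proof}
If $R^*$ does not meet $G$, then $\mathcal F=\{R^*\}$. Assume that it does. Below, $R$ ranges over $\mathcal F$ and $P$ over the children of $R$. We shall prove
\begin{equation}\label{total}
\sum_{R,P}|P|\,U(R,P)\lesssim d\,|R^*|+\sum_R|R|.
\end{equation}
The left side is at least $A(\sum_R|R|-|R^*|)$, so the lemma follows when $A_0$ is large.

By \eqref{freeze} and \eqref{boundary}, replacing $c_P$ by a variable $y\in P$ over which we integrate costs $O(\sum_R|R|)$ in \eqref{total}. The rectangles $(R\setminus P)\times P$ are disjoint. Hence the terms with $\omega_x$ contribute at most
$$\int_{E\cap R^*}\int_\R\omega_x(u)\,du\,dx+O\Big(\sum_R|R|\Big),$$
which is acceptable.

For the other terms, let $\varphi_{t,R}:\R\to\X$ equal $J(V_t(R,P))$ on each child $P$ and vanish outside $R$. Make the same replacement and exchange the integrals in $x$ and $y$. We find that $\sum_{R,P,t}|P|\,\|V_t(R,P)\|$ is at most
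$$\sum_{R,P,t}\int_{E_t\cap P}\Big\|\int_{R\setminus P}K_{k'(x)}(x-y)\varphi_{t,R}(y)\,dy\Big\|\,dx+O\Big(\sum_R|R|\Big).$$
The points $y\in3P\setminus P$ contribute $O(|P|)$ after summation in $t$. For $x\in E_t$ the kernel vanishes unless $|x-y|<|I_t|$. So the points $y\notin3P$ contribute only if $P\subsetneq I_t$, and we may replace $\varphi_{t,R}$ by $\varphi'_{t,R}=\varphi_{t,R}\1_{3I_t}$. The integral over $y\notin3P$ changes by $O(1)$ when $x-y$ is replaced by $x'-y$ with $x'\in P$. Its norm is therefore at most $\inf_PH^*\varphi'_{t,R}+O(1)$. It remains to bound
$$\sum_t\int_{E_t\cap R^*}Y_t,\qquad\text{where}\quad Y_t=\sum_RY_{t,R},\quad Y_{t,R}=\sum_{P\subsetneq I_t}\1_P\inf_PH^*\varphi'_{t,R}.$$

If $R$ meets $I_t$, then $\varphi'_{t,R}$ is supported in $3(R\cap I_t)$. By \eqref{exp},
$$\int_{R\cap I_t}e^{c_0Y_{t,R}-1}\le|R\cap I_t|.$$
Each $Y_{t,R}$ is constant on the children of $R$. So we may iterate this inequality from the leaves upwards. With $\mathcal D=\sum_R\1_R$, we obtain
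$$\int_{R^*\cap I_t}e^{c_0Y_t-\mathcal D}\le|R^*\cap I_t|.$$
On $E_t$ we have $c_0Y_t\le\mathcal D+\log\big(1+\sum_{t'}\1_{I_{t'}}e^{c_0Y_{t'}-\mathcal D}\big)$. Jensen's inequality now gives
$$c_0\sum_t\int_{E_t\cap R^*}Y_t\le\sum_R|R|+|R^*|\log\Big(1+\frac1{|R^*|}\int_{R^*}\mathcal N\Big).$$
Since $R^*$ meets $G$, the logarithm is at most $\log(1+\lambda\|\mathcal N\|_1)\lesssim d$. This proves \eqref{total}.
\end{proof}

\section{Transference from the scalar case}\label{S5}

We now prove Theorem B. By Lemma \ref{small} and \eqref{dual}, the estimate \eqref{linear} reduces to $\int\rho\|h\|\lesssim\Gamma$. Choose
$$r=\lfloor(\log d)^{1/3}\rfloor,\qquad A=\frac{3C_0\,d\log\log d}{r}.$$
For large $d$ we have $A_0\le A\le d$ and
\begin{equation}\label{errors}
r\lambda+Ar^{1/p}\lesssim d(\log d)^{-\gamma}.
\end{equation}
Let $R_l(y)$ be the member of $\mathcal R_l$ containing $y$. A leaf which meets $\supp f$ does not meet $G$. So on $\supp f$ we have
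$$h=\sum_{l\ge0}h_l,\qquad h_l(y)=\int_{E\cap(R_l(y)\setminus R_{l+1}(y))}\mathcal K(x,y)g(x)\,dx.$$
If $R\in\mathcal R_l$ is a stopping interval and $y$ lies in its child $P$, put
$$h^\circ_l(y)=\sum_te_{\xi_t}(y)V_t(R,P)+\int_{E\cap(R\setminus P)}\chi(x,y)\,\omega_x(x-c_P)\,g(x)\,dx.$$
On the leaves of $\mathcal R_l$ put $h_l^\circ=0$. By \eqref{mass}, $\|h_l^\circ\|\lesssim A$. Both $h_l$ and $h_l^\circ$ vanish on $R$ unless $R$ meets $G$, and in that case $\int_R\rho\le\lambda|R|$. Hence \eqref{split}, \eqref{freeze} and \eqref{boundary} give
\begin{equation}\label{block}
\int_R\rho\,\|h_l-h_l^\circ\|\lesssim\lambda|R|,\qquad\int_R\rho\,\|h_l\|\lesssim\lambda A|R|.
\end{equation}

\subsection*{a) Late generations}
Let $\sigma_l$ be the total length of the stopping intervals in $\mathcal R_l$. Put $\tau_l=\sum_{l'\ge l}\sigma_{l'}$ and $\Pi=C_0d/A$. Lemma \ref{packing} gives $\tau_l\le\Pi\sigma_l$, so $\tau_{l+1}\le(1-1/\Pi)\tau_l$. Thus $\tau_r\le\Pi e^{-r/\Pi}=\Pi(\log d)^{-3}$. By \eqref{block},
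\begin{equation}\label{late}
\sum_{l\ge r}\int\rho\,\|h_l\|\lesssim\lambda A\tau_r\lesssim\frac d{\log d}.
\end{equation}

\subsection*{b) Predicting the direction}
On a child $P$ of a stopping interval $R\in\mathcal R_l$, the function $h_l^\circ$ is a multiple $O(U(R,P))$ of a function of the type in Lemma \ref{sample}. The probability space is the disjoint union of $\mathcal T_0$ and $E\cap(R\setminus P)$. Its measure is proportional to $\|V_t(R,P)\|$ on the first part and to $\omega_x(x-c_P)\,dx$ on the second. The vector $\theta$ is $V_t/\|V_t\|$ or $g(x)$, respectively.

We obtain functions $z_l$ with $\|z_l\|\lesssim A$, taking at most $(3r)^{2r}$ values on each member of $\mathcal R_{l+1}$, such that $\int\rho\|h_l^\circ-z_l\|\lesssim Ar^{-1/p'}$. Together with \eqref{block}, this gives
\begin{equation}\label{approx}
\sum_{l<r}\int\rho\,\|h_l-z_l\|\lesssim r\lambda+Ar^{1/p}.
\end{equation}
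Number the values of $z_l$ on each member of $\mathcal R_{l+1}$. Let $\iota_l(y)$ be the number of $z_l(y)$, and put $\iota=(\iota_0,\dots,\iota_{r-1})$. The sum $z_0(y)+\dots+z_{l-1}(y)$ is determined by $R_l(y)$ and $\iota(y)$. Hence the vector which Lemma \ref{predict} attaches to it can be written as $v_l(R_l(y),\iota(y))$. We set $v_l(R,\iota)=0$ for pairs which do not occur. Lemma \ref{predict}, \eqref{approx} and \eqref{errors} yield
\begin{equation}\label{early}
\int\rho\,\Big\|\sum_{l<r}h_l\Big\|\le|\Lambda|+O\big(d(\log d)^{-\gamma}\big),
\end{equation}
where
$$\Lambda=\sum_{l<r}\int\rho(y)\big\langle v_l(R_l(y),\iota(y)),h_l(y)\big\rangle\,dy.$$

\subsection*{c) The scalar form}
Put $\kappa_l(x,\iota)=\langle v_l(R_l(x),\iota),g(x)\rangle$ for $l<r$, and $\kappa_r=0$. Let $l(x,y)$ be the largest $l\le r$ with $R_l(x)=R_l(y)$. By the definition of $h_l$,
$$\Lambda=\int_E\int\kappa_{l(x,y)}(x,\iota(y))\,\mathcal K(x,y)\rho(y)\,dy\,dx,\qquad|\kappa_l|\le1.$$
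We must replace $l(x,y)$ by a quantity which depends on $y$ only through a short label. Attach an independent fair bit to each pair $(l,R)$ with $1\le l\le r$ and $R\in\mathcal R_l$. Let $\pi(y)\in\{0,1\}^r$ be the string of bits of $R_1(y),\dots,R_r(y)$. Let $\tilde l(x,y)$ be the length of the longest common initial segment of $\pi(x)$ and $\pi(y)$. Define
$$\tilde\kappa_l=2\kappa_l-\kappa_{l+1}\quad(l<r),\qquad\tilde\kappa_r=0.$$
If $l(x,y)=l$, the first $l$ bits of the two strings agree, and the later ones agree independently with probability $\frac12$. For fixed $x$ and $\iota$, the expectation $m_l$ of $\tilde\kappa_{\tilde l}$ in this situation satisfies $m_r=0$ and $m_l=\frac12\tilde\kappa_l+\frac12m_{l+1}$. Therefore $m_l=\kappa_l$, that is,
$$\kappa_{l(x,y)}(x,\iota(y))=\E\,\tilde\kappa_{\tilde l(x,y)}(x,\iota(y)).$$

For each choice of the bits, the coefficient on the right has modulus at most $3$. It depends on $y$ only through the label $\beta(y)=(\iota(y),\pi(y))$. For large $d$, the number of labels is at most $(3r)^{2r^2}2^r\le d/10$. Let $\rho_\beta$ be the restriction of $\rho$ to the points with label $\beta$. Then Lemma \ref{labels} gives
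$$|\Lambda|\le3\,\E\int_E\sum_\beta\big|K_{k_0(x)}*(\rho_\beta e_{N(x)})(x)\big|\,dx\lesssim\cc(2d)+1.$$
With \eqref{late} and \eqref{early}, this shows that $\int\rho\|h\|\lesssim\Gamma$. Theorem B is proved.\qed

\section{Convergence of vector-valued Fourier series}\label{S6}

We deduce Theorem A. Normalize $f$ to have $L\log L$ norm at most $1$, so that $\int\|f\|\log(e+\|f\|)\le1$. For large $j$, put
$$f_j=f\,\1_{\{e^{2^j}<\|f\|\le e^{2^{j+1}}\}},\qquad a_j=\|f_j\|_1+4^{-j}.$$
Then $\sum_j2^ja_j\lesssim1$, and $f_j/a_j$ satisfies the hypotheses of Theorem B with $d=2^{j+2}$. By \eqref{scalar}, there are sets $\Sigma_j$ with
$$|\Sigma_j|\lesssim j^{-2},\qquad\int_{\T\setminus\Sigma_j}S^*f_j\lesssim2^ja_j.$$
Let $F_J=\sum_{j\ge J}f_j$. The series converges in $L^1$, so $S^*F_J\le\sum_{j\ge J}S^*f_j$. Hence
\begin{equation}\label{tail}
\big|\{S^*F_J>\alpha\}\big|\lesssim\frac1J+\frac1\alpha\sum_{j\ge J}2^ja_j.
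\end{equation}
The function $f-F_J$ is bounded by $e^{2^J}$. By Theorem \ref{DiPlinio} i),
$$\limsup_{n\to\infty}\|S_nf-f\|\le S^*F_J+\|F_J\|\quad\text{almost everywhere}.$$
The right side tends to $0$ in measure as $J\to\infty$. This proves convergence.

The maximal inequality follows by Stein's argument \cite{St}. Use \eqref{tail} with a fixed large $J$, and Theorem \ref{DiPlinio} i) for $f-F_J$. This gives $\alpha_0$, depending only on $\X$, such that
\begin{equation}\label{measure}
\big|\{S^*F>\alpha_0\|F\|_{L\log L}\}\big|<\tfrac14\qquad\text{for all }F\in L\log L(\T;\X).
\end{equation}
Suppose that $W=\{S^*f>\alpha\}$ has positive measure, and let $m=\lceil1/|W|\rceil$. By averaging, there are $x_1,\dots,x_m$ such that $\bigcup_i(W+x_i)$ has measure at least $\frac12$. Put $F=\sum_i\varepsilon_if(\cdot-x_i)$, with independent random signs $\varepsilon_i$. Since $\max_\pm\|a\pm b\|\ge\|b\|$, at each point of that union we have $S^*F>\alpha$ with probability at least $\frac12$. So $|\{S^*F>\alpha\}|\ge\frac14$ for some choice of signs. By \eqref{measure},
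$$\alpha\le\alpha_0\,m\,\|f\|_{L\log L}\le\frac{2\alpha_0}{|W|}\,\|f\|_{L\log L}.$$
The proof of Theorem A is complete.\qed

\begin{remark}
Any enlargement of the class in Theorem A, for a single space $\X\ne\{0\}$, would be a new scalar theorem, and we have not obtained one. Theorem B does leave room for such progress. If $\cc(d)\lesssim d(\log d)^{-\varepsilon}$ were known for some $0<\varepsilon\le\gamma$, the summation above would give almost everywhere convergence in $L\log L(\log\log L)^{-\varepsilon}(\T;\X)$.
\end{remark}

\end{document}
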